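\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Rational homology balls in a fixed linear plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational homology ball $B_{p,q}$ embeds smoothly in a neighborhood of a $(-4)$-sphere whenever $p$ is odd, and in $B_{2,1}\sharp\CPb$ whenever $p$ is even. For each definite linear plumbing we then determine which $B_{p,q}$ it contains, up to a set of pairs $(p,q)$ of density zero.
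\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $1\le q<p$, let $B_{p,q}$ be the Milnor fiber of the $\Q$-Gorenstein smoothing of the singularity $\frac1{p^2}(1,pq-1)$. It is a rational homology ball bounded by $L(p^2,pq-1)$. This lens space also bounds the plumbing $C_{p,q}$ of a linear chain of spheres of squares $-b_1,\dots,-b_r$, where
\[
\frac{p^2}{pq-1}=[b_1,\dots,b_r]=b_1-\frac{1}{[b_2,\dots,b_r]},\qquad b_i\ge2 .
\]
Replacing $C_{p,q}$ by $B_{p,q}$ is the rational blow-down of Fintushel--Stern~\cite{FS} and J.~Park~\cite{JP}. To reverse this surgery one must first find $B_{p,q}$ in a given $4$-manifold.

Let $V_n$ be the disk bundle over $S^2$ of Euler number $n$. Khodorovskiy~\cite{Kh} embedded $B_{p,1}$ in $V_{-p-1}$, in $V_{-4}$ for odd $p$, and in $B_{2,1}\sharp\CPb$ for even $p$. H.~Park, J.~Park and Shin~\cite{PPS} showed that $B_{p,q}$ embeds in every $4$-manifold containing the \emph{$\delta$-half linear chain} of $(p,q)$. This chain varies with $(p,q)$ and can be arbitrarily long. Owens~\cite{O1} and Park--Shin--Urz\'ua~\cite{PSU} found further infinite families, and recently Golla--Owens~\cite{GO} proved that every $B_{p,q}$ with $p$ odd embeds in $\CPb$.

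In this paper we replace the $\delta$-half linear chain by a configuration of at most two spheres that does not depend on $(p,q)$. We also show that the new hypotheses are optimal among definite linear plumbings. All embeddings are smooth and preserve orientation. The \emph{density} of a set of pairs $(p,q)$ is the limit, as $P\to\infty$, of its proportion among the coprime pairs with $1\le q<p\le P$.

\begin{maintheorem}[Corollary~\ref{cor:existence} and Theorem~\ref{thm:converse}]
Let $Z$ be a connected oriented smooth $4$-manifold.
\begin{enumerate}
\item If $Z$ contains a $(-4)$-sphere, then every $B_{p,q}$ with $p$ odd embeds in $Z$.
\item If $Z$ contains a $(-1)$-sphere and a $(-3)$-sphere that are disjoint, then every $B_{p,q}$ embeds in $Z$.
\item Suppose that $Z$ is a positive or negative definite linear plumbing of spheres. If the hypothesis of \textup{(1)} fails, then the pairs $(p,q)$ for which $B_{p,q}$ embeds in $Z$ have density zero. If the hypothesis of \textup{(2)} fails, then those among them with $p$ even have density zero.
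\end{enumerate}
\end{maintheorem}

Since $V_{-4}\subset\CPb$, part (1) strengthens the result of Golla--Owens just quoted. It also applies to manifolds without $(-1)$-spheres: for instance, $B_{p,q}$ embeds in $V_{-4}$, or in a K3 surface, if and only if $p$ is odd. By (3), the balls in a definite linear plumbing have density $0$, $2/3$ or $1$, and Corollary~\ref{cor:list} reads off the value from the chain. In particular, no chain of spheres of squares at most $-2$ has all the $B_{p,q}$ in its neighborhood, and $\sharp_j\CPb$ contains all of them if and only if $j\ge4$.

The exceptional sets in (3) can be infinite, as they are for $V_{-n}$ with $n\ge5$~\cite{PSU} and for $\CP$~\cite{HP}. We do not determine them.

Our construction builds on the horizontal decompositions of Lisca--Parma~\cite{LP} and especially on the Farey recursion of~\cite{GO}, which we recast in terms of Lefschetz fibrations. For (3) we apply Donaldson's theorem to a rational blow-up, as Owens did in~\cite{O2}. Aceto--Park~\cite{AP} showed earlier that no single $\sharp_j\CP$ contains all lens spaces. The new ingredient here is a rigidity theorem for the lattices of almost all $C_{p,q}$ in any fixed corank.

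Section~\ref{sec:chains} describes these lattices and their typical shape. Section~\ref{sec:hurwitz} produces the vanishing cycles from which the embeddings are built in Section~\ref{sec:embed}. The rigidity theorem is proved in Section~\ref{sec:rigid} and applied in Section~\ref{sec:blowup}.

\section{Linear chains and their lattices}\label{sec:chains}

The lattice $\Lambda$ of a chain $[d_1,\dots,d_m]$ has a basis of \emph{vertices} $v_i$, with \emph{weights} $v_i\cdot v_i=d_i$, with $v_i\cdot v_{i+1}=-1$, and with all other products zero. We write $v_i^*$ for the dual basis and call $v\cdot v=|v|^2$ the \emph{norm} of $v$.

We use the following standard facts when all $d_i\ge2$. The lattice is positive definite and has no vector of norm $1$. The group $\Lambda^*/\Lambda$ is cyclic, and the dual of either end vertex generates it and has norm less than $1$. Finally, $v_i^*\cdot v_j^*$ is positive and decreases strictly as $j$ moves away from $i$. Indeed, for $i\le j$ it is the product of the determinants of $[d_1,\dots,d_{i-1}]$ and $[d_{j+1},\dots,d_m]$, divided by $\det\Lambda$.

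\subsection{Chains of class $W$ and their duals}

Following~\cite{PPS}, we say that the chain of $p^2/(pq-1)$ is of \emph{class $W$}. Let $p>2$. By Wahl~\cite{W}, the chain arises from $[4]$ by $r-1$ steps of the forms
\[
\mathsf L\colon[d_1,\dots,d_m]\mapsto[2,d_1,\dots,d_m+1],\qquad
\mathsf R\colon[d_1,\dots,d_m]\mapsto[d_1+1,\dots,d_m,2].
\]
These change $(x,y)=(q,p-q)$ into $(x+y,y)$ and $(x,x+y)$ respectively. The \emph{dual chain}, that of $p^2/(p^2-pq+1)$, arises from $[2,2,2]$ by the same steps with $\mathsf L$ and $\mathsf R$ exchanged. See~\cite[Section~3]{O1} for these recursions.

Divide the steps into maximal runs of equal letters, of lengths $\ell_1,\dots,\ell_n$ in the order performed. Then we have an ordinary continued fraction expansion
\begin{equation}\label{eq:cf}
\frac{\min(q,p-q)}{\max(q,p-q)}=[0;\ell_n,\dots,\ell_1,1]^+ .
\end{equation}

The following notation applies to both chains. Let $u_t$ be the vertex created at step $t$, and put $m_j=\ell_1+\dots+\ell_{j-1}$. Let $h_1$ be the vertex whose weight is raised in the first run, and set
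\[
h_j=u_{m_j}\quad(2\le j\le n+1),\qquad S_j=\{u_t: m_j<t<m_{j+1}\}\quad(1\le j\le n).
\]
The weight of $h_j$ is $\ell_j+2$ for $2\le j\le n$. That of $h_1$ is $\ell_1+4$ in class $W$ and $\ell_1+2$ in the dual chain. All other weights are $2$, and $h_{n+1}$ is an end of the chain. For $j\ge2$ and $\ell_j\ge2$, the set $S_j$ is a string of $\ell_j-1$ consecutive vertices whose two neighbors are $h_{j-1}$ and $h_{j+1}$.

\subsection{Three models}\label{sub:models}

Let $\alpha,\alpha',\eps_0,\dots,\eps_{r-1}$ be orthonormal vectors, and let $f$ be a vector of norm $4$ orthogonal to them. Start with one of the following chains of vectors, each equipped with a sign $s$:
\begin{itemize}
\item[(A)] $(2\eps_0)$, with $s=1$;
\item[(B)] $(f)$, with $s=-1$;
\item[(C)] $(\eps_0+\alpha,\ \alpha'-\alpha,\ \alpha-\eps_0)$, with $s=-1$.
\end{itemize}
If step $t$ is $\mathsf L$, add $s\eps_t$ to the right end and then attach $\eps_t-\eps_{t-1}$ on the left. If it is $\mathsf R$, add $\eps_t$ to the left end and then attach $s(\eps_t-\eps_{t-1})$ on the right. These are the expansions used by Lisca~\cite{Li}.

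Just after step $t$, the vector $\eps_t$ occurs only in the left and right ends, with coefficients $1$ and $s$. It follows by induction that (A) and (B) realize the chain of class $W$, and that (C) realizes the dual chain.

\begin{example}\label{ex}
For $(p,q)=(7,5)$ the chain is $[2,2,5,4]$, the steps are $\mathsf{RLL}$, and $(\ell_1,\ell_2)=(1,2)$. Model (B) is
\[
(\eps_3-\eps_2,\quad \eps_2-\eps_1,\quad f+\eps_1,\quad \eps_0-\eps_1-\eps_2-\eps_3).
\]
\end{example}

For $j\ge2$ with $\ell_j\ge3$, put $t=m_j+1$ and
\[
\eta_j^{\pm}=h_j^*\pm(u_t^*-u_{t+1}^*)\in\Lambda^*.
\]

\begin{lemma}\label{lem:eta}
In a model with sign $s$, the projection of $\eps_{m_j+1}$ to $\Lambda\otimes\Q$ is $\pm\eta_j^s$. In class $W$ we have $|\eta_j^+|=1$. For the dual chain we have $|\eta_j^+|>|\eta_j^-|=1$.
\end{lemma}

\begin{proof}
The vector $\eps_t$ occurs only in $h_j,u_t,u_{t+1}$, with coefficients $(1,s,-s)$ or $(s,1,-1)$. This proves the first claim. In (A) and (C) there are as many vertices as coordinates in use, so $\eps_t\in\Lambda\otimes\Q$. This gives the two equalities. Finally,
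\[
|\eta_j^+|^2-|\eta_j^-|^2=4h_j^*\cdot(u_t^*-u_{t+1}^*)>0,
\]
because $u_t$ lies between $h_j$ and $u_{t+1}$.
\end{proof}

In model (B), let $M=\langle f,\eps_0,\dots,\eps_{r-1}\rangle$ and $e=\eps_{r-1}$. Partition the indices into $I_j=\{m_j,\dots,m_{j+1}-1\}$ for $j\le n$ and $I_{n+1}=\{r-1\}$. Up to sign, the vertices of $S_j$ are the differences of consecutive $\eps_t$ with indices in $I_j$. Moreover
\begin{equation}\label{eq:h}
\pm h_j=\eps_{m_j-1}-\sum_{t\in I_j}\eps_t-\eps_{m_{j+1}}\quad(2\le j\le n),\qquad
\pm h_{n+1}=\eps_{r-2}-\eps_{r-1}.
\end{equation}

\begin{lemma}\label{lem:M}
As a group, $M=\Lambda\oplus\Z e$. There are positive integers $x_1,\dots,x_{n+1}$, consecutive ones being coprime, such that $\eps_t\equiv x_je\pmod\Lambda$ for $t\in I_j$. Also $f\equiv xe\pmod\Lambda$ for an integer $x\equiv p\pmod 2$. The component of $e$ orthogonal to $\Lambda$ has norm $4/p^2$.
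\end{lemma}

\begin{proof}
By \eqref{eq:h}, the congruences for $\eps_t$ hold with $x_{n+1}=x_n=1$ and $x_{j-1}=\ell_jx_j+x_{j+1}$. Since $h_1-f$ is a combination of the $\eps_t$, we obtain $M=\Lambda+\Z e$. The sum is direct because $\rank M=r+1$.

The component $e'$ of $e$ orthogonal to $\Lambda$ has norm $\det M/\det\Lambda=4/p^2$. The vector $e'/|e'|^2$ has products $x_j$ with $\eps_t$ ($t\in I_j$) and $x$ with $f$. Computing its norm in this orthogonal basis gives $p^2/4=\sum_j|I_j|x_j^2+x^2/4$. Hence $x\equiv p\pmod2$.
\end{proof}

\subsection{Generic pairs}

\begin{definition}\label{def:generic}
Let $k\ge1$. A pair $(p,q)$ with $p>2$ is \emph{$k$-generic} if there is a set $J\subset\{1,\dots,n\}$ such that, with $T=\min_{j\in J}\ell_j$,
\begin{itemize}
\item[(G1)] $\ell_j\le 3T/2$ and $|\ell_i-\ell_j|\ge20(k+1)$ for all $j\in J$ and all $i\in\{1,\dots,n\}\setminus\{j\}$;
\item[(G2)] $\ell_1<T$, and $\ell_i\le T^2/4$ for all $i$;
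\item[(G3)] $|J|>k+1+6r/n$.
\end{itemize}
\end{definition}

Note that (G1) and (G2) force $T>20(k+1)$.

\begin{proposition}\label{prop:density}
For every $k$, the $k$-generic pairs have density one.
\end{proposition}

\begin{proof}
There are $\asymp P^2$ pairs with $p\le P$, so we may discard $o(P^2)$ of them. Put $\LL=\log P$ and $T_0=\LL^{3/4}$.

For a word $w$ in positive integers, let $Q(w)$ be the denominator of $[0;w]^+$, with $Q(\emptyset)=1$. Then $Q(ww')\ge Q(w)Q(w')$, and at most $2m$ words have $Q(w)=m$. The word in \eqref{eq:cf} has $p/2<Q\le P$ and comes from two pairs. Cutting it at a marked letter, we find that the total number of occurrences of a value $a$, over all pairs, is
\begin{equation}\label{eq:count}
\ll\sum_{mm'\le P/a}mm'\ll P^2\LL/a^2 .
\end{equation}
Cutting at two letters shows likewise that values $a,a'$ occur at distinct positions $\ll P^2\LL^2/(aa')^2$ times. Also $\ell_1=a$ for $\ll P^2/a^2$ pairs. We may therefore discard, in turn, the following pairs.
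\begin{itemize}
\item Those with some $\ell_i>\LL^{1.1}$. By \eqref{eq:count} there are $\ll P^2\LL^{-0.1}$ of them.
\item Those with $r>\LL^{1.1}$. By \eqref{eq:count}, the sum of $r=1+\sum\ell_i$ over the pairs left by the previous step is $\ll P^2\LL\log\LL$.
\item Those with $\ell_1\ge T_0$ or $p<\sqrt P$.
\item Those with $\ell_j\in[T_0,3T_0/2]$ and $|\ell_i-\ell_j|<20(k+1)$ for some $i\ne j$. There are $\ll_k P^2\LL^2/T_0^3=P^2\LL^{-1/4}$ of them.
\end{itemize}
For the remaining pairs $\sqrt P/2\le 2(\LL^{1.1}+1)^n$. Thus $n\ge\mu:=\lfloor\LL^{0.95}\rfloor$ when $P$ is large.

Call a word of length $\mu$ \emph{poor} if fewer than $\LL^{0.19}$ of its letters lie in $[T_0,3T_0/2]$. Let $U_w\subset[0,1]$ be the closed interval of numbers with an expansion beginning with $w$. Recall that $|U_w|\ge1/(2Q(w)^2)$ and $|U_{wa}|\ge|U_w|/(3a^2)$; see~\cite[\S12]{Khi}. So, for Lebesgue measure and given the earlier letters, each letter lies in $[T_0,3T_0/2]$ with probability $\gg1/T_0$. The number of such letters among the first $\mu$ therefore stochastically dominates a binomial variable of mean $\gg\LL^{0.2}$. By Chebyshev's inequality, $\sum_{w\text{ poor}}|U_w|=o(1)$.

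For a remaining pair, the first $\mu$ letters of \eqref{eq:cf} form a word $w$ with $Q(w)\le(\LL^{1.1}+1)^\mu\le P^{1/4}$. The number of fractions in such a $U_w$ with denominator at most $P$ is at most $P^2|U_w|+P\ll P^2|U_w|$. Hence we may also discard the pairs for which $w$ is poor.

Now take $J=\{j:T_0\le\ell_j\le3T_0/2\}$. Conditions (G1) and (G2) hold for large $P$. So does (G3), since $|J|\ge\LL^{0.19}$ and $r/n\ll\LL^{0.15}$.
\end{proof}

\section{Hurwitz moves in genus one Lefschetz fibrations}\label{sec:hurwitz}

We refer to~\cite[Chapter~8]{GS} for Lefschetz fibrations. Let $F=\mathbb R^2/\Z^2$, oriented so that the right-handed Dehn twist along a primitive vector $\gamma$ is
\[
\tau_\gamma(v)=v+\det(\gamma,v)\gamma .
\]
Let $H$ be the solid torus with boundary $F$ and meridian $(0,1)$.

Let $E\to D$ be a Lefschetz fibration over a disk, with fiber $F$ over $z_0\in\partial D$. List its vanishing cycles $\gamma_1,\dots,\gamma_m$ so that the total monodromy is $\tau_{\gamma_1}\cdots\tau_{\gamma_m}$. For an arc $I\subset\partial D$ containing $z_0$, put
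\[
X(\gamma_1,\dots,\gamma_m)=E\cup_{F\times I}(H\times I).
\]
For $m=0$ this is $S^1\times B^3$, and its boundary is $H\cup(F\times[0,1])\cup H$. In general, $2$-handles are attached along the $\gamma_i$ on successive levels of $F\times[0,1]$, with framing $-1$ relative to $F$. For $m=1$ this is the usual handle decomposition of $B_{p,q}$. Thus
\begin{equation}\label{eq:B}
X\bigl((p,q)\bigr)\cong B_{p,q}\cong B_{p,p-q};
\end{equation}
see~\cite{LM} and~\cite[Section~2]{GO}.

Fix $\nu\in\{-1,0\}$ and put
\[
a=(\nu,1),\qquad b=(\nu+2,1),\qquad c=(1,0).
\]
The twist $\tau_c$ carries the triple for $\nu=-1$ to the triple for $\nu=0$. For $\nu=0$ we compute
\begin{equation}\label{eq:relation}
\tau_a\tau_b\tau_c^4=
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}-1&4\\-1&3\end{pmatrix}
\begin{pmatrix}1&4\\0&1\end{pmatrix}=-\mathrm{Id},
\end{equation}
so $\tau_a\tau_b\tau_c^4=-\mathrm{Id}$ in both cases. This is the familiar splitting of an $I_0^*$ fiber into $I_1+I_1+I_4$. The $2$-Farey triples of~\cite{GO} play the role of $(a,b,2c)$, and the handle slides there correspond to the Hurwitz moves below. Let $\Gamma=\langle\tau_a,\tau_b,\tau_c^4\rangle$.

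\begin{lemma}\label{lem:orbit}
Every primitive vector $(x,y)$ with $y$ odd and $x\equiv\nu\pmod2$ lies in $\Gamma a\cup\Gamma b$.
\end{lemma}

\begin{proof}
Using $\tau_c$, we may assume $\nu=-1$. Then $x,y$ are odd, and $\Gamma$ preserves this property. Apply $-\mathrm{Id}$ and a power of $\tau_c^4$ to arrange $y>0$ and $0<|x|<2y$. If $|x|=y$, the vector is $a$ or $b$. Otherwise apply $\tau_b^{\pm1}$ if $x>0$, and $\tau_a^{\pm1}$ if $x<0$. The two resulting second coordinates are $|x|$ and $2y-|x|$. One of them lies strictly between $0$ and $y$, so we conclude by induction on $y$.
\end{proof}

\begin{example}[Continued from Example~\ref{ex}]
For $\nu=-1$, the maps $\tau_b,\tau_b,\tau_c^{-4}$ give $(7,5)\mapsto(5,3)\mapsto(3,1)\mapsto(-1,1)=a$.
\end{example}

From now on $E\to D$ has vanishing cycles $a,b,c,c,c,c$. Enclose the last four critical values in a disk $\Delta\subset\operatorname{int}D$. We choose it so that there are three arcs, disjoint except at $z_0$, running to the first two critical values and to $\Delta$, with monodromies $(\tau_a,\tau_b,\tau_c^4)$.

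\begin{proposition}\label{prop:arc}
Every vector $\gamma$ as in Lemma~\ref{lem:orbit} is, up to sign, the vanishing cycle of an embedded arc in $D\setminus\Delta$ that runs from $z_0$ to one of the first two critical values and misses the other.
\end{proposition}

\begin{proof}
Regard $\Delta$ as a single marked point. Changing the system of three arcs realizes the Hurwitz move $(g,g')\mapsto(gg'g^{-1},g)$ on adjacent monodromies, and also its inverse.

We use a standard observation on factorizations of a central element; cf.~\cite{Au}. Suppose $g_1g_2g_3=-\mathrm{Id}$. Then $g_1$ commutes with $g_2g_3$. Moving $g_1$ to the right by inverse moves, or by direct moves, gives respectively
\[
(g_2,g_3,g_1)\qquad\text{and}\qquad(g_1g_2g_1^{-1},\,g_1g_3g_1^{-1},\,g_1).
\]
Thus Hurwitz moves realize cyclic permutations, and hence simultaneous conjugation by each $g_i$. Since the moves commute with simultaneous conjugation, they realize conjugation by every element of $\langle g_1,g_2,g_3\rangle$.

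By Lemma~\ref{lem:orbit}, some system of arcs therefore has $\tau_\gamma$ among its monodromies. The corresponding arc does not end on $\Delta$, because $\tau_c^4$ is trivial modulo $2$ and $\tau_\gamma$ is not. Its vanishing cycle is $\pm\gamma$.
\end{proof}

\section{Embeddings of rational homology balls}\label{sec:embed}

The case $q=1$ of the next theorem is due to Khodorovskiy~\cite[Theorem~1.3]{Kh}.

\begin{theorem}\label{thm:embed}
The ball $B_{p,q}$ embeds in $V_{-4}$ if $p$ is odd, and in $B_{2,1}\sharp\CPb$ if $p$ is even.
\end{theorem}

\begin{proof}
By \eqref{eq:B} we may assume that $q$ is odd. Take $\nu\equiv p\pmod2$. The map $-\mathrm{Id}$ of $F$ extends over $H$. So by \eqref{eq:relation} we can fill $\partial E$ fiberwise with an $H$-bundle over $\partial D$, obtaining a closed manifold $Y$.

Take a thin neighborhood of the arc given by Proposition~\ref{prop:arc} for $\gamma=(p,q)$. It meets $\partial D$ in an interval around $z_0$, and the part of $Y$ over it is $X((p,q))$. Hence
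\begin{equation}\label{eq:inY}
B_{p,q}\subset Y\setminus E|_\Delta .
\end{equation}

Now cut $D$ along a chord from $z_0$ into two disks. Choose the chord so that $D_1$ contains the first two of the original arcs, and $D_2$ contains the third arc and $\Delta$. This splits $Y$ into
\[
Y_1=X(a,b)\qquad\text{and}\qquad Y_2=X(c,c,c,c).
\]

All vanishing cycles over $D_2$ equal $c$. So $E|_{D_2}$ has the usual circle action rotating the fibers in the direction $c$, with orbit space $S^1\times D_2$. The action is free except at the four critical points, where it has weights $(1,-1)$. As $c$ is a longitude of $H$, the action extends freely over $H\times I$. This adds to the orbit space a $2$-handle along $S^1\times\{\mathrm{pt}\}$. Thus $Y_2/S^1$ is a $3$-ball.

Choose a smooth $3$-ball in the interior of $S^1\times\Delta$ containing the images of the four fixed points in its interior. Let $N_0\subset E|_\Delta$ be its preimage. Then $Y_2\setminus\operatorname{int}N_0$ is a circle bundle of Euler number $\pm4$ over $S^2\times[0,1]$. It is therefore a collar on $\partial Y_1$, and $|H_1(\partial Y_1)|=4$. By \eqref{eq:inY},
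\[
B_{p,q}\subset Y\setminus\operatorname{int}N_0\cong X(a,b).
\]

It remains to identify $X(a,b)$. If $\nu=0$, then $a=(0,1)$ bounds a meridian disk of the adjacent copy of $H$, disjoint from $b=(2,1)$. So $a$ is a split $(-1)$-framed unknot, and $X(a,b)\cong B_{2,1}\sharp\CPb$.

If $\nu=-1$, the attaching circles are $(1,-1)$ and $(1,1)$. In the Kirby diagram they form a closed $2$-braid around the dotted circle, with linking number $\pm1$ and framings $-2$ and $0$. Slide one over the other across the annulus between them, and cancel the $1$-handle. What remains is the boundary of that annulus cut open, an unknot, with framing $-2\mp2$. Since $|H_1(\partial Y_1)|=4$, the framing is $-4$. Hence $X(a,b)\cong V_{-4}$.
\end{proof}

\begin{corollary}\label{cor:existence}
Parts \textup{(1)} and \textup{(2)} of the Main Theorem hold.
\end{corollary}

\begin{proof}
Part (1) is immediate. In (2), tubing the two spheres gives a $(-4)$-sphere, which settles the case of odd $p$. Joining their neighborhoods along an arc gives $V_{-3}\sharp\CPb\subset Z$. Since $B_{2,1}\subset V_{-3}$ by~\cite[Theorem~1.2]{Kh}, we get $B_{2,1}\sharp\CPb\subset Z$, which settles the case of even $p$.
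\end{proof}

\begin{corollary}
Let $Z$ be a spin $4$-manifold containing a $(-4)$-sphere, such as $V_{-4}$ or a K3 surface. Then $B_{p,q}$ embeds in $Z$ if and only if $p$ is odd.
\end{corollary}

\begin{proof}
For even $p$, the $2$-handle of $B_{p,q}$ is a cycle modulo $2$ with odd framing, so $B_{p,q}$ is not spin. In a K3 surface, a $(-4)$-sphere is obtained by tubing two disjoint $(-2)$-spheres.
\end{proof}

\section{Rigidity of generic linear chains}\label{sec:rigid}

A sublattice $\Lambda\subset\Z^N$ is \emph{primitive} if $\Z^N\cap(\Lambda\otimes\Q)=\Lambda$.

\begin{theorem}\label{thm:rigid}
Let $(p,q)$ be $k$-generic, and let $\Lambda$ be the lattice of its chain of class $W$ or of the dual chain. Suppose that $\Lambda\subset\Z^N$ is primitive and $N\le\rank\Lambda+k$. Then the chain is the one of class $W$, and the inclusion extends to an isometric embedding $M\subset\Z^N$ of model \textup{(B)}. Every vector of $\Z^N$ of norm at most $k$ that is orthogonal to $\Lambda$ is orthogonal to $M$.
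\end{theorem}

\begin{proof}
Take $J$ and $T$ as in Definition~\ref{def:generic}. Call an index $j\le n$ \emph{long} if $\ell_j\ge T$. Long indices satisfy $j\ge2$. Call a vertex \emph{light} if it lies in no $S_j\cup\{h_j\}$ with $j$ long. By (G1), light vertices have weight less than $T-1$.

\smallskip
\emph{Step 1: coordinates along the long strings.}
Up to order and signs of the coordinate vectors $z_i$, a chain of at least four vectors of norm $2$ in $\Z^N$ has the form $z_1-z_2,z_2-z_3,\dots$. So for long $j$ the string $S_j$ has this form on a \emph{block} of $\ell_j$ coordinates. Let $\sigma_j$ be the sum of these coordinate vectors. A vector orthogonal to $S_j$ is constant on the block. In particular, distinct blocks are disjoint.

Let $R$ be the real span of the coordinates outside all blocks. A vertex $v$ outside the long strings can be written as
\[
v=\sum_{j\text{ long}}c_j(v)\sigma_j+a(v)+w(v),\qquad c_j(v)\in\Z,\quad w(v)\in R .
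\]
Here $a(v)$ has one term for each long string adjacent to $v$, namely plus or minus the corresponding end coordinate of its block. Thus
\begin{equation}\label{eq:a}
|a(v)|^2\le2,\qquad |a(v)\cdot\sigma_j|\le1,\qquad a(v)\cdot a(v')=0\quad(v\ne v').
\end{equation}
Block $j$ contributes at least $c_j(v)^2(\ell_j-1)$ to $|v|^2$. Hence all $c_j(v)$ vanish when $v$ is light.

The vectors $w(v)$ with $v$ light therefore form a union of chains. It is the subgraph of light vertices, with each weight lowered by the number of adjacent long strings. A vertex adjacent to a long string either has weight at least $3$ or is the end vertex $h_{n+1}$. So each of these chains has all weights at least $2$, or is a single vertex of weight $1$. Consequently these $w(v)$ are linearly independent, and within their span the dual of an end vertex of any of the chains has norm at most $1$.

There are $\rank\Lambda-\sum_{j\text{ long}}\ell_j$ light vertices, while $\dim R=N-\sum_{j\text{ long}}\ell_j$. So the orthogonal complement $R_0\subset R$ of these $w(v)$ has dimension at most $k$.

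\smallskip
\emph{Step 2: most indices in $J$ are matched.}
For $j\in J$ we have $|h_j|^2\le3T/2+2<2(T-1)$. So at most one $c_i(h_j)$ is nonzero, and it is then $\pm1$. Call $j\in J$ \emph{matched} if $c_j(h_j)\ne0$. We claim that at most $k$ indices in $J$ are unmatched.

Let $j$ be unmatched and put $w_j=w(h_j)$. If all $c_i(h_j)$ vanish, then $|w_j|^2\ge\ell_j$. If $c_i(h_j)\ne0$, then $\ell_i-1\le\ell_j+2$, and (G1) gives $\ell_i\le\ell_j-20(k+1)$. In that case \eqref{eq:a} gives
\begin{equation}\label{eq:w}
\ell_j-\ell_i-2\le|w_j|^2\le\ell_j-\ell_i+3\le T/2+3 .
\end{equation}
In both cases $|w_j|^2\ge20k+18$.

Let $j'\ne j$ be another unmatched index. If $c_i(h_j)$ and $c_i(h_{j'})$ were both nonzero for some $i$, then $|h_j\cdot h_{j'}|\le1$ and \eqref{eq:a} would give $|w_j\cdot w_{j'}|\ge T-3$. This contradicts \eqref{eq:w} and the Cauchy--Schwarz inequality. So no such $i$ exists, and \eqref{eq:a} gives $|w_j\cdot w_{j'}|\le3$.

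For light $v$ we have
\[
w_j\cdot w(v)=h_j\cdot v-\sum_ic_i(h_j)\,\sigma_i\cdot a(v).
\]
The absolute values of these numbers sum to at most $4$. They vanish unless $v$ has a neighbor that is not light, in which case $v$ is an end of one of the chains of Step~1. Hence the projection of $w_j$ to the span of those chains has length at most $4$.

It follows that the projections of the $w_j$ to $R_0$ have norms at least $20k+2$, and mutual products at most $19$ in absolute value. Any $k+1$ of them would have a strictly diagonally dominant Gram matrix, and so be independent. As $\dim R_0\le k$, the claim follows.

\smallskip
\emph{Step 3: a rational copy of $M$.}
Let $j$ be matched. Then $h_j=\pm\sigma_j+\rho$, where $\rho$ has norm $2$ and vanishes on block $j$. For any other vertex $v$ outside the long strings, $|v\cdot h_j|\le1$ and (G2) give
\[
|c_j(v)|\,\ell_j\le2+|v\cdot\rho|\le2+\sqrt{T^2/2+8}<T .
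\]
So $c_j(v)=0$. Let $\zeta_j$ be the coordinate vector shared by $u_{m_j+1}$ and $u_{m_j+2}$. It has opposite products $\pm1$ with these two vertices, product $\pm1$ with $h_j$, and product $0$ with all other vertices. Its projection to $\Lambda\otimes\Q$ is therefore $\pm\eta_j^+$ or $\pm\eta_j^-$.

This projection has norm less than $1$. Otherwise $\zeta_j$ would lie in $\Lambda\otimes\Q$, and by primitivity it would be a vector of norm $1$ in $\Lambda$. Matched indices exist by (G3). So Lemma~\ref{lem:eta} shows that the chain is of class $W$, and that the projection is $\pm\eta_j^-$ for every matched $j$.

After adjusting the signs of the $\zeta_j$, the vertices together with the $\zeta_j$ have the same Gram matrix as the vertices together with the $\eps_{m_j+1}$ in model (B). The latter vectors span $M\otimes\Q$, by Lemma~\ref{lem:M}. We obtain an isometric embedding $M\subset\Q^N$ extending that of $\Lambda$, with $\eps_{m_j+1}=\zeta_j$. In particular, $\eps_t\in\Z^N$ whenever $t\in I_j$ and $j$ is matched.

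An integral vector of norm at most $k<T$ that is orthogonal to $\Lambda$ is constant on every block, hence zero there. So it is orthogonal to the $\zeta_j$, and therefore to $M$.

\smallskip
\emph{Step 4: integrality.}
It remains to show that $e\in\Z^N$. Call a coordinate vector $z$ \emph{bad} if $z\cdot e\notin\Z$. By (G3) and Step~2, more than $1+6r/n$ indices are matched. So there are matched indices $j<j'$ with
\[
\sum_{j<i<j'}\ell_i<n/6 .
\]

We claim that every bad $z$ has nonzero product with a vertex in $\bigcup_{j<i<j'}(S_i\cup\{h_i\})$. Suppose not. Since $z$ is bad, it is not of the form $\pm\eps_t$. So it is orthogonal to the integral unit vectors $\eps_t$ with $t\in I_j\cup I_{j'}$. Thus for $j\le i\le j'$ the product $z\cdot\eps_t$ has a constant value $y_i$ on $I_i$, and by \eqref{eq:h}
\[
y_j=y_{j'}=0,\qquad y_{i-1}=\ell_iy_i+y_{i+1}\quad(j<i<j').
\]
The recursion makes $y_j$ a positive multiple of $y_{j'-1}$, so $y_{j'-1}=0$. By Lemma~\ref{lem:M}, both $x_{j'-1}(z\cdot e)$ and $x_{j'}(z\cdot e)$ are then integers. As $x_{j'-1}$ and $x_{j'}$ are coprime, $z$ is not bad. This proves the claim.

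The vertices in the claim have total weight $3\sum_{j<i<j'}\ell_i$. Hence fewer than $n/2$ coordinate vectors are bad.

A coordinate vector that is not bad has integral products with $M=\Lambda+\Z e$. So it either equals some $\pm\eps_t$ or is orthogonal to all $r$ of them. At most $N-r$ coordinate vectors are of the second kind. It follows that fewer than $n/2$ of the $\eps_t$ lie outside $\Z^N$. Among $I_1,\dots,I_{n+1}$ there are at least $n/2$ disjoint consecutive pairs, so for some $i$ all $\eps_t$ with $t\in I_i\cup I_{i+1}$ are integral. Then $x_ie$ and $x_{i+1}e$ lie in $\Z^N$, and hence so does $e$.
\end{proof}

\section{An obstruction from rational blow-up}\label{sec:blowup}

For a negative definite $4$-manifold we equip $H_2$ with the negative of the intersection form. We use Donaldson's theorem~\cite{Do}: a definite intersection form of a closed oriented smooth $4$-manifold is diagonalizable over $\Z$.

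\begin{proposition}\label{prop:obstruction}
Let $X$ be a closed definite $4$-manifold with $H_1(X)=0$ and $b_2(X)\le k$. Suppose that $B_{p,q}\subset X$ with $(p,q)$ $k$-generic. Then $X$ is negative definite. Moreover, let $K\subset H_2(X)$ be a set of classes of norm at most $k$ coming from $X\setminus B_{p,q}$.
\begin{enumerate}
\item There is a class $\varphi\in H_2(X)$ of norm $4$ orthogonal to $K$.
\item If $p$ is even, there are orthogonal classes $u,g\in H_2(X)$ of norms $1$ and $3$ such that $u\cdot\kappa=0$ and $g\cdot\kappa$ is even for all $\kappa\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_0=X\setminus\operatorname{int}B_{p,q}$. By Mayer--Vietoris, $H_1(X_0)\oplus\Z/p$ is a quotient of $\Z/p^2$. Hence $H_1(X_0)=0$.

If $X$ is negative definite, glue $C_{p,q}$ to $X_0$. If $X$ is positive definite, glue the negative definite plumbing of the dual chain to $-X_0$. In both cases the result is closed and negative definite with $H_1=0$, so its lattice is $\Z^N$ with $N=\rank\Lambda+b_2(X)$. The quotient $\Z^N/\Lambda$ injects into $H_2(X_0,\partial X_0)\cong H^2(X_0)$, which is torsion-free. So $\Lambda$ is primitive. By Theorem~\ref{thm:rigid}, $X$ is negative definite and $M\subset\Z^N$.

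Let $\Omega=H_2(X_0)=\Lambda^\perp$, and let $\pi\colon\Z^N\to\Omega^*$ be the orthogonal projection. The projections induce isomorphisms
\[
\Z/p^2\cong\Lambda^*/\Lambda\cong\Z^N/(\Lambda\oplus\Omega)\cong\Omega^*/\Omega .
\]
The unimodular lattice $H_2(X)$ lies between $\Omega$ and $\Omega^*$, so it corresponds to the unique subgroup of order $p$. That is,
\[
H_2(X)=\Omega+p\,\Omega^* .
\]
We have $K\subset\Omega$, and $K$ is orthogonal to $M$ by Theorem~\ref{thm:rigid}. By Lemma~\ref{lem:M}, the class $\varphi=p\,\pi(e)$ has norm $4$. It lies in $M\otimes\Q$, so it is orthogonal to $K$. This proves (1).

Now let $p$ be even. The projection of $e$ to $\Lambda^*$ is $v_1^*-v_r^*$. Its class is a difference of two generators of a cyclic group of even order, so it is divisible by $2$. Hence $\pi(e)\in2\Omega^*+\Omega$, and $u=\varphi/2$ is a class of norm $1$ in $H_2(X)$.

The vector $f$ is not divisible by $2$ in $\Z^N$. Indeed, $f-xe\in\Lambda$ with $x$ even, by Lemma~\ref{lem:M}. If $f/2$ were integral, primitivity would give $(f-xe)/2\in\Lambda$, and so $f/2\in M$, which is false. Thus $f$ is a signed sum of four coordinate vectors. Since the $\eps_t$ are coordinate vectors up to sign,
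\[
\Omega\cap u^\perp=M^\perp\cong A_3\oplus\Z^{b_2(X)-4},
\]
where $A_3$ is the root lattice.

This lattice contains $K$, and lies in the complement $\Z^{b_2(X)-1}$ of $u$ in $H_2(X)$. Splitting off $\Z^{b_2(X)-4}$ leaves $A_3\subset\Z^3$. Let $g$ be the sum of an orthonormal basis of this $\Z^3$. Every vector of $A_3$ has even norm, and hence even product with $g$. This proves (2).
\end{proof}

Let $V$ be a negative definite linear plumbing. Blowing down vertices of weight $1$ gives
\begin{equation}\label{eq:V}
V\cong V'\,\sharp\,j\CPb ,
\end{equation}
where $V'$ is the plumbing of a chain $[d_1,\dots,d_m]$ with all $d_i\ge2$, or $V'=B^4$.

By successive blow-ups, $V$ embeds in a connected sum $X$ of copies of $\CPb$ as follows. The $i$-th sphere of $V'$ has class $E_i-E_{i+1}$ minus $d_i-2$ further exceptional classes used nowhere else. The $j$ summands in \eqref{eq:V} give $j$ more exceptional classes. These $m+j$ classes form a basis of $H_2(V)$, and $H_2(V)$ is primitive in $H_2(X)$.

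\begin{lemma}\label{lem:spheres}
Suppose that $g\in H_2(X)$ has exactly $d>0$ odd coordinates and pairs evenly with $H_2(V)^\perp$. Then $g$ is congruent modulo $2$ to a sum of distinct basis elements of $H_2(V)$. This sum is represented by a $(-d)$-sphere in $V$, disjoint from those of the $j$ exceptional spheres that do not occur in it.
\end{lemma}

\begin{proof}
By primitivity, the sequence $0\to H_2(V)\to H_2(X)\to(H_2(V)^\perp)^*\to0$ is exact. So $g\in H_2(V)+2H_2(X)$, which gives the sum. A sum of distinct basis elements has all coordinates in $\{0,\pm1\}$, so ours has norm $d$. To obtain the sphere, smooth the intersections of the corresponding spheres and tube the components together.
\end{proof}

\begin{theorem}\label{thm:converse}
For each definite linear plumbing $V$ there is a $k$ such that the following holds for all $k$-generic $(p,q)$.
\begin{enumerate}
\item If $p$ is odd, $B_{p,q}$ embeds in $V$ if and only if $V$ contains a $(-4)$-sphere.
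\item If $p$ is even, $B_{p,q}$ embeds in $V$ if and only if $V$ contains disjoint spheres of squares $-1$ and $-3$.
\end{enumerate}
In particular, part \textup{(3)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
The conditions are sufficient by Corollary~\ref{cor:existence}. If $V$ is positive definite, it lies in a connected sum of copies of $\CP$. By Proposition~\ref{prop:obstruction} it then contains no $k$-generic ball once $k$ is large.

Let $V$ be negative definite, with $V\subset X$ as above. Let $K$ be a basis of $H_2(V)^\perp$. Its elements come from $X\setminus V$, since they map to zero in $H_2(V,\partial V)\cong H_2(V)^*$. Choose $k$ at least as large as $b_2(X)$ and the norms of the elements of $K$. Given a $k$-generic $B_{p,q}\subset V$, apply Proposition~\ref{prop:obstruction}.

The class $\varphi$ either has four odd coordinates or is twice a class of norm $1$. By Lemma~\ref{lem:spheres}, $V$ contains a $(-4)$-sphere or a $(-1)$-sphere. In the latter case it again contains a $(-4)$-sphere, namely a conic in the punctured $\CPb$. This proves (1).

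If $p$ is even, then $u$ is a class of norm $1$ in $H_2(V)$. Up to sign it is therefore one of the $j$ exceptional classes. Since $g\cdot u=0$, Lemma~\ref{lem:spheres} applied to $g$ gives a $(-3)$-sphere disjoint from that exceptional sphere. This proves (2).

The last assertion follows from Proposition~\ref{prop:density}, because disjoint spheres of squares $-1$ and $-3$ can be tubed to a $(-4)$-sphere.
\end{proof}

\begin{corollary}\label{cor:list}
Let $V$ be as in \eqref{eq:V}, and let $\mathcal S$ be the set of pairs $(p,q)$ for which $B_{p,q}$ embeds in $V$.
\begin{enumerate}
\item Suppose that $j\ge4$, or that $j\ge2$ and some $d_i=2$, or that $j\ge1$ and some $d_i=3$. Then $\mathcal S$ contains all pairs.
\item Suppose that \textup{(1)} does not apply, but that $j\ge1$, or that the chain contains a weight $4$, a subchain $[3,2,\dots,2,3]$ (possibly $[3,3]$), or two nonadjacent weights $2$. Then $\mathcal S$ contains all pairs with $p$ odd and has density $2/3$.
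\item In all other cases $\mathcal S$ has density zero.
\end{enumerate}
\end{corollary}

\begin{proof}
As in the preceding proof, Lemma~\ref{lem:spheres} shows that disjoint spheres of squares $-1$ and $-3$ exist exactly when some sum of distinct basis elements has norm $3$ and omits one of the $j$ exceptional classes. Likewise, a $(-4)$-sphere exists exactly when $j\ge1$ or some such sum has norm $4$.

In such a sum, each exceptional class contributes $1$ to the norm, and each maximal interval of vertices contributes $2+\sum(d_i-2)$. This gives the lists. The densities follow from Theorem~\ref{thm:converse} and Proposition~\ref{prop:density}, since the pairs with $p$ odd have density $2/3$.
\end{proof}

\begin{example}
Among the disk bundles $V_n$ with $n\ne0$, only $V_{-1}$ and $V_{-4}$ contain a positive proportion of the $B_{p,q}$. The balls that embed in $\sharp_j\CPb$ have density exactly $2/3$ for $j=1,2,3$, and all balls embed for $j\ge4$. Those that embed in $\sharp_j\CP$ have density zero for every $j$.
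\end{example}

\begin{thebibliography}{99}

\bibitem{AP} P. Aceto and JungHwan Park, \emph{Embedding lens spaces in definite 4-manifolds}, arXiv:1903.01260.

\bibitem{Au} D. Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. \textbf{9} (2005), 203--217.

\bibitem{Do} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem{GO} M. Golla and B. Owens, \emph{The Farey tree and embeddings of lens spaces and rational balls in $\CP$}, arXiv:2512.09183.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{HP} P. Hacking and Y. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.

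\bibitem{Khi} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Kh} T. Khodorovskiy, \emph{Smooth embeddings of rational homology balls}, Topology Appl. \textbf{161} (2014), 386--396.

\bibitem{LM} Y. Lekili and M. Maydanskiy, \emph{The symplectic topology of some rational homology balls}, Comment. Math. Helv. \textbf{89} (2014), 571--596.

\bibitem{Li} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem{LP} P. Lisca and A. Parma, \emph{Horizontal decompositions, I} and \emph{II}.

\bibitem{O1} B. Owens, \emph{Equivariant embeddings of rational homology balls}, arXiv:1707.00928.

\bibitem{O2} B. Owens, \emph{Smooth, nonsymplectic embeddings of rational balls in the complex projective plane}, arXiv:1906.05913.

\bibitem{PPS} H. Park, J. Park and D. Shin, \emph{Smoothly embedded rational homology balls}, arXiv:1508.03724.

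\bibitem{PSU} H. Park, D. Shin and G. Urz\'ua, \emph{Simple embeddings of rational homology balls and antiflips}, arXiv:1904.04927.

\bibitem{JP} J. Park, \emph{Seiberg--Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. \textbf{56} (1997), 363--384.

\bibitem{W} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology \textbf{20} (1981), 219--246.

\end{thebibliography}

\end{document}
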